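\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\title[Poisson Statistics for Directions in Orbits]{Poisson Statistics for Directions in Orbits of Discrete Hyperbolic Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Poisson limit law for the longitudes of the points in an orbit of a discrete group of hyperbolic isometries, the orbit being ordered by word length. The law holds for almost every base point and axis, and it determines the joint distribution of any number of consecutive gaps. It applies in every dimension $n\ge3$ to Zariski dense, word hyperbolic groups whose growth rate exceeds their mean rate of displacement. For convex cocompact groups this threshold is sharp. The Apollonian group with its four standard generators lies above the threshold. The proof does not compute higher correlations. It combines estimates for pairs of points with a martingale that moves the base point on a rapidly decreasing sequence of scales.
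\end{abstract}

\maketitle

\section{Introduction}

An observer in hyperbolic space sees a large piece of a discrete orbit as a finite set of directions. Patterson--Sullivan theory describes the density of this set. The next question is whether, on the scale of the gaps, the directions behave like independent random points. The limit laws known so far say that they do not: these laws describe a randomly moved copy of the orbit, and they depend on the group. We show that one angular coordinate of the directions can behave quite differently. Above an explicit threshold its gaps are those of a Poisson process, whatever the group.

In this introduction we take $n=3$ and discuss only gaps. Let $\Gamma$ be a discrete, Zariski dense group of isometries of $\HH^3$ that is word hyperbolic. This includes the Zariski dense convex cocompact groups, in particular the cocompact lattices, and also groups with cusps such as the Apollonian group. Fix a finite symmetric generating set $S$ with word length $|\cdot|$, and an observer $o$. Two constants are attached to these data. There are about $e^{hm}$ elements of length $m$, and most of them move $o$ by a distance of about $\lambda m$.

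Choose a base point $w$ and a geodesic through $o$, the \emph{axis}. Mark on a circle the longitudes about the axis of the $N$ points $\gamma w$ with $|\gamma|\le m$. Let $s_1,\dots,s_N$ be the gaps in cyclic order. The density of the longitudes varies around the circle, so we compare each gap with its neighbours, as in \cite{OH}. We say that the longitudes have \emph{Poisson spacings} if, for every $k\ge2$, the vectors
\begin{equation}\label{eq:spacings}
\frac{(s_{i+1},\dots,s_{i+k})}{s_{i+1}+\dots+s_{i+k}},\qquad 1\le i\le N,
\end{equation}
become uniformly distributed in the simplex as $m\to\infty$. This is the law of $k$ independent exponential variables divided by their sum. (If the denominator vanishes, assign a vertex of the simplex.)

\begin{theorem}\label{thm:intro}
If $h>\lambda$, then for almost every base point and almost every axis the longitudes have Poisson spacings. In particular, for all $x\ge0$,
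\[
\lim_{m\to\infty}\frac1N\#\{i\le N: s_{i+1}\ge x s_i\}=\frac1{1+x}.
\]
If $h<\lambda$ and $\Gamma$ is convex cocompact, then for almost every base point and axis they do not have Poisson spacings.
\end{theorem}

\begin{remark}
The ordering matters to the proof. In a word ball the distances $d(o,\gamma o)$ spread over a range of order $\sqrt m$, and we exploit this spread. We do not prove a Poisson law for balls in the hyperbolic metric. Nor do we treat $h=\lambda$, or exhibit a specific base point and axis.
\end{remark}

For lattices and balls in the hyperbolic metric, the pair correlation of directions was found by Boca, Popa and Zaharescu \cite{BPZ}, Kelmer and Kontorovich \cite{KK}, and Risager and S\"odergren \cite{RS}. Marklof and Vinogradov \cite{MV} obtained all local statistics. Zhang \cite{Z} treated certain Schottky groups, and Lutsko \cite{L}, whose paper is our starting point, treated Zariski dense geometrically finite groups. These works use windows comparable to the shadow of a single orbit point, where equidistribution in a homogeneous space applies. When $h>\lambda$ our windows are exponentially narrower than a typical shadow.

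Poisson statistics of all orders are known for certain sequences modulo one, such as almost all dilates of a lacunary sequence \cite{RZ} and almost all geometric progressions \cite{ABTY}. For polynomial sequences see \cite{LRT}. For fractal point sets, Benjamini and Solomyak \cite{BS} studied the pair correlation of finite Bernoulli convolutions by transversality. We know of no earlier Poisson law of all orders for the angles in an orbit of a fixed discrete group of hyperbolic isometries.

Our strategy is as follows. Moving $w$ by $\eps$ changes the longitude of $\gamma w$ by about $\eps e^{-d(o,\gamma o)}$. We sort the orbit into classes by distance and move $w$ in successively smaller random steps. Each step mixes one class and leaves the more distant classes in place. Every class is sparse, so it is enough to understand pairs of points inside it. We do this with the energy method of Marstrand and Kaufman \cite{Mar,Kau}. Moving one factor while the others stay fixed is in the spirit of lacunary series and of Marcus's proof of multiple mixing \cite{Marcus}.

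\textbf{Plan of the paper}: Section 2 states the results in all dimensions and treats the Apollonian group. Section 3 contains the estimates for one and two points. Section 4 proves a Poisson criterion for arbitrary finite sets of isometries, and Section 5 verifies it for word balls. Section 6 deduces the gap statistics and shows that the threshold is sharp.

\section{Statement of Main Result}

\subsection{Directions and Longitudes}

Let $n\ge3$. We use the hyperboloid model
\[
\HH^n=\{X=(X_0,\underline X)\in\R\times\R^n: X_0^2-|\underline X|^2=1,\ X_0>0\}.
\]
After conjugating $\Gamma$, the observer is $o=(1,0)$. The direction of $X\ne o$ is $\xi(X)=\underline X/|\underline X|$. If $X,X'$ are at distances $t,t'$ from $o$, the law of cosines reads
\begin{equation}\label{eq:cos}
\cosh d(X,X')=\cosh(t-t')+\tfrac12\sinh t\,\sinh t'\,|\xi(X)-\xi(X')|^2 .
\end{equation}
In particular,
\begin{equation}\label{eq:shadow}
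d(X,X')\le C\quad\Longrightarrow\quad|\xi(X)-\xi(X')|\ll_C e^{-t}.
\end{equation}
For isometries $\gamma,\gamma'$ we abbreviate
\[
d(\gamma)=d(o,\gamma o),\qquad \xi_\gamma=\xi(\gamma o),\qquad
\Delta_w(\gamma,\gamma')=|\xi(\gamma w)-\xi(\gamma'w)|.
\]

For $c\in\C^n$ and $v\in\R^n$ put $z(v)=\sum_i c_iv_i$, and write $z(X)=z(\underline X)$. Define
\[
\Theta(X)=\arg z(X)\in\T=\R/2\pi\mathbb Z,
\]
with $\arg0=0$. Differences in $\T$ are represented in $(-\pi,\pi]$. If $\operatorname{Re}c$ and $\operatorname{Im}c$ are orthonormal, $\Theta$ is the longitude about the codimension two axis $\{z=0\}$. If they are only linearly independent, $\Theta$ is that longitude composed with a diffeomorphism of $\T$.

\subsection{Counting by Word Length}

From now on $\Gamma$ is a discrete, word hyperbolic subgroup of $\operatorname{Isom}(\HH^n)$. We assume it is Zariski dense, meaning that its Zariski closure contains the identity component. Fix a finite symmetric generating set $S$, and put
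\[
S_m=\{\gamma:|\gamma|=m\},\qquad \cB_m=\{\gamma:|\gamma|\le m\},\qquad N=\#\cB_m .
\]
By Coornaert \cite{Co}, there is $h>0$ with $\#S_m\asymp N\asymp e^{hm}$.

The representation of $\Gamma$ on $\R^{n+1}$ is strongly irreducible and proximal, and $\log\|\gamma\|=d(\gamma)$. The counting large deviation and Berry--Esseen theorems of Cantrell and Sert therefore apply. We need them in the following weak form.

\begin{theorem}[\cite{CS}]\label{thm:CS}
There are $\lambda,\varsigma>0$ with these properties. For every $\eps>0$ there is $\eps'>0$ such that
\begin{equation}\label{eq:LD}
\#\{\gamma\in S_m:|d(\gamma)-\lambda m|>\eps m\}\ll e^{(h-\eps')m}.
\end{equation}
Moreover, uniformly in $x\in\R$,
\begin{equation}\label{eq:BE}
\frac{\#\{\gamma\in S_m: d(\gamma)\le\lambda m+x\varsigma\sqrt m\}}{\#S_m}
=\frac1{\sqrt{2\pi}}\int_{-\infty}^xe^{-y^2/2}\,dy+O(m^{-1/4}).
\end{equation}
\end{theorem}

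The central limit theorem without a rate is also in \cite{GTT}. By the criterion given there, $\varsigma=0$ would force translation lengths to be proportional to stable word lengths. This is impossible, since the stable word lengths lie in a discrete subgroup of $\R$ and the length spectrum of a non-elementary Kleinian group does not.

\subsection{Main Theorem}

Fix a smooth even probability density $\phi$, supported in $[-3,3]$ and positive on $[-2,2]$, and put $\phi_r(x)=r^{-1}\phi(x/r)$. We measure the local density of longitudes by
\begin{equation}\label{eq:F}
F(x)=\frac1m+\frac1N\sum_{\gamma\in\cB_m}\phi_{1/L}\big(x-\Theta(\gamma o)\big),
\qquad L=e^{(\log m)^2}.
\end{equation}
This function does not depend on $w$. The parameter $L$ exceeds every power of $m$, but $L=N^{o(1)}$. Let $x\in\T$ be random with density proportional to $F$, and consider the point process on $\R$
\[
\Xi_m=\sum_{\gamma\in\cB_m}\delta_{NF(x)(\Theta(\gamma w)-x)}.
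\]
Here $w$ and $c$ are fixed, and only $x$ is random.

\begin{theorem}\label{thm:main}
Suppose $h>\lambda$. For almost every $(w,c)\in\HH^n\times\C^n$, the process $\Xi_m$ converges in distribution to the Poisson process of intensity one. That is, for disjoint bounded intervals $I_1,\dots,I_k$ and integers $r_1,\dots,r_k\ge0$,
\[
\lim_{m\to\infty}\PP\big(\Xi_m(I_i)=r_i\text{ for all }i\big)=\prod_{i=1}^k\frac{|I_i|^{r_i}}{r_i!}\,e^{-|I_i|}.
\]
For these $(w,c)$ the points $\Theta(\gamma w)$, $\gamma\in\cB_m$, have Poisson spacings.
\end{theorem}

\begin{theorem}\label{thm:converse}
Suppose $\Gamma$ is convex cocompact and $h<\lambda$. Then the set of $(w,c)$ for which these points have Poisson spacings has measure zero.
\end{theorem}

The threshold can be expressed through the critical exponent $\delta_\Gamma$.

\begin{corollary}
Let $\Gamma$ be convex cocompact. If $\delta_\Gamma>1$, then Theorem \ref{thm:main} applies to $S=\{\gamma\neq e:d(\gamma)\le t\}$ for all large $t$. If $\delta_\Gamma<1$, then Theorem \ref{thm:converse} applies to every $S$.
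\end{corollary}

\begin{proof}
The orbit is quasiconvex. Subdividing the segment $[o,\gamma o]$ therefore gives $|\gamma|\le d(\gamma)/(t-C)+1$ for the stated $S$, with $C$ independent of $t$. Hence $h\ge(t-C)\delta_\Gamma$, while $\lambda\le t$. For any $S$, \eqref{eq:LD} gives $h\le\lambda\delta_\Gamma$.
\end{proof}

\subsection{Sphere Packings}

For a packing built by repeated inversions, word length is the generation. Consider an Apollonian packing, and represent its four initial circles by a basis $v_1,\dots,v_4$ of $\R^{3,1}$. The Apollonian group is discrete and Zariski dense. It is the free product of four reflections $\tau_i$, where $\tau_i$ fixes $v_j$ for $j\ne i$ and sends $v_i$ to $2\sum_{j\ne i}v_j-v_i$.

\begin{corollary}
Theorem \ref{thm:main} applies to the Apollonian group with $S=\{\tau_1,\dots,\tau_4\}$.
\end{corollary}

\begin{proof}
Here $h=\log3$. The matrices $A_m=\sum_{\gamma\in S_m}\gamma$ satisfy $A_{m+1}=A_1A_m-3A_{m-1}$ for $m\ge2$. Since $A_1v_i=2\sum_jv_j$, the matrix $A_1$ is diagonalizable with eigenvalues $8$ and $0$. Thus
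\[
\sum_{\gamma\in S_m}\cosh d(\gamma)=(A_mo)_0\ll(4+\sqrt{13})^m .
\]
By \eqref{eq:LD}, $3e^\lambda\le4+\sqrt{13}<9$. Hence $\lambda<h$.
\end{proof}

\section{Projection Estimates}

Whenever $c$ is random, it is a standard complex Gaussian vector. The axis is then uniformly distributed among the axes through $o$.

\begin{lemma}\label{lem:pair}
Let $\xi\ne\xi'$ be unit vectors and $\Delta=|\xi-\xi'|$. Write $z(\xi')/z(\xi)=e^{v+i\vartheta}$ with $|\vartheta|\le\pi$. Then $\E|\vartheta|\ll\Delta$. In the range $|\vartheta|\le\pi/2$, the pair $(v,\vartheta)$ has density $O(\Delta^{-2})$, and $\vartheta$ has a density $p$ with $p\ll\Delta^{-1}$ and $|p'|\ll\Delta^{-2}$.
\end{lemma}

\begin{proof}
The case $\xi'=-\xi$ is trivial. Otherwise put $\rho=\langle\xi,\xi'\rangle$ and $s=\sqrt{1-\rho^2}$. The ratio equals $\rho+s\zeta$, where $\zeta$ is a quotient of independent standard complex Gaussians and has density $\pi^{-1}(1+|\zeta|^2)^{-2}$. So the ratio has area density $s^2/(\pi D^2)$ at $te^{i\vartheta}$, where $D=1+t^2-2t\rho\cos\vartheta$. The density of $(v,\vartheta)$ is $s^2t^2/(\pi D^2)$, and
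\[
p=\int_0^\infty\frac{s^2t}{\pi D^2}\,dt,\qquad
p'=-\int_0^\infty\frac{4s^2t^2\rho\sin\vartheta}{\pi D^3}\,dt .
\]
If $\rho\le1/2$, then $\Delta\asymp1$ and $D\ge(1+t^2)/2$ in the given range, so all the bounds hold. If $\rho>1/2$, then $s\asymp\Delta$, $D\ge s^2+(t-\rho)^2$ and $|\rho\sin\vartheta|\le D^{1/2}$. These give the three density bounds. In this case also $|\vartheta|\ll s|\zeta|$, and $\E|\zeta|<\infty$.
\end{proof}

\begin{lemma}\label{lem:variance}
Let $(\xi_i)_{i\in\cA}$ be unit vectors, $\Delta_{ii'}=|\xi_i-\xi_{i'}|$ and $\mu=N^{-1}\sum_i\delta_{\arg z(\xi_i)}$. If $1/N\le b\le r\le1/10$ and $0<\kappa\le1$, then
\[
\E\|\mu*\phi_b-\mu*\phi_r\|_2^2\ll\frac{\#\cA}{N^2b}+\frac{r^{\kappa/2}}{N^2}\sum_{i\ne i'}\min(N,\Delta_{ii'}^{-1})^{1+\kappa}.
\]
\end{lemma}

\begin{proof}
The squared norm is $N^{-2}\sum_{i,i'}k(\vartheta_{ii'})$, where $\vartheta_{ii'}$ is the difference of the arguments and $k=(\phi_b-\phi_r)*(\phi_b-\phi_r)$. The kernel $k$ has integral zero and support in $[-6r,6r]$. It satisfies $\|k\|_1\le4$ and $\|k\|_\infty\ll1/b$. The diagonal gives the first term. Off the diagonal, Lemma \ref{lem:pair} gives
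\[
|\E k(\vartheta_{ii'})|\ll\min(N,\Delta_{ii'}^{-1},r\Delta_{ii'}^{-2})\le r^{\kappa/2}\min(N,\Delta_{ii'}^{-1})^{1+\kappa}.
\]
For the last inequality, treat $\Delta_{ii'}\le\sqrt r$ and $\Delta_{ii'}>\sqrt r$ separately.
\end{proof}

\begin{lemma}\label{lem:move}
Suppose $z(X)\ne0$, and put $u(x)=\operatorname{Im}(e^{-ix}c)\in\R^n$. Then
\begin{equation}\label{eq:grad}
|\nabla\Theta(X)|=\frac{|u(\Theta(X))|}{|z(X)|}.
\end{equation}
Let $Q=1+|c|e^{d(o,X)}/|z(X)|$. For a unit tangent vector $V$ at $X$ and $0\le t\le 1/(2Q)$,
\begin{equation}\label{eq:linear}
\Theta(\exp_XtV)-\Theta(X)=t\,\langle\nabla\Theta(X),V\rangle\,\big(1+O(tQ)\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\exp_XtV=X\cosh t+V\sinh t$. So the left side of \eqref{eq:linear} is $\arg(1+\omega\tanh t)$, where $\omega=z(V)/z(X)$. Since $|\underline V|\le e^{d(o,X)}$, we have $|\omega|\le Q$, and this argument equals $t\operatorname{Im}\omega\,(1+O(tQ))$. With $u=u(\Theta(X))$ we have $\operatorname{Im}\omega=\langle u,\underline V\rangle/|z(X)|$ and $\langle u,\underline X\rangle=0$. Hence $(0,u)/|z(X)|$ is tangent at $X$, and it is the gradient.
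\end{proof}

\section{A Poisson Criterion}

In this section $\cB_m$ is any finite set of $N$ isometries with $\log N\asymp m$, and $F$ is defined by \eqref{eq:F}. For a compactly supported Lipschitz function $g\ge0$ put
\[
\Phi_m(w,c)=\int_\T\exp\Big(-\sum_{\gamma\in\cB_m}g\big(NF(x)(\Theta(\gamma w)-x)\big)\Big)F(x)\,dx .
\]
Up to the factor $\int F=1+1/m$, this is the Laplace functional of $\Xi_m$. For the Poisson process the corresponding value is $e^{-a}$, where
\[
\psi=1-e^{-g},\qquad a=\int_\R\psi .
\]

\begin{theorem}\label{thm:criterion}
Let $\theta,\kappa\in(0,1)$. Suppose that for all large $m$ there is $\cG_m\subset\cB_m$ with $\#\cG_m\ge(1-\theta)N$ and the following properties.
\begin{enumerate}
\item[(A)] $N^\kappa\le e^{d(\gamma)}\le N^{1-\kappa}$ for all $\gamma\in\cG_m$.
\item[(B)] For every ball $B\subset\HH^n$ centred at $o$,
\[
\sum_{\gamma\ne\gamma'\in\cG_m}\int_B\min\big(N,\Delta_w(\gamma,\gamma')^{-1}\big)^{1+\kappa}\,dw\ll_B N^2 .
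\]
\item[(C)] There is a partition of $\cG_m$ into cells $P$ such that each set $\{\xi_\gamma:\gamma\in P\}$ has diameter at most $L^{-2}$, and
\[
q:=\frac1N\sum_P\max_I\#\{\gamma\in P:d(\gamma)\in I\}=o(1/\log m).
\]
Here $I$ ranges over intervals of length $(\log m)^3$.
\end{enumerate}
Then $\limsup_{m\to\infty}|\Phi_m(w,c)-e^{-a}|\ll_g\theta$ for almost every $(w,c)$.
\end{theorem}

The proof occupies the rest of the section. Fix $R\ge1$ and a compact set $\mathcal C$ of vectors $c$ whose real and imaginary parts are linearly independent. On $\mathcal C$ we have $|u(x)|\asymp1$. We work on the event $c\in\mathcal C$ and take $m$ large. Unless stated otherwise, implied constants may depend on all the fixed data.

Since $1/m\le F\ll L$ and $|F'|\ll L^2$,
\begin{equation}\label{eq:slow}
F(x')=(1+o(1))F(x)\qquad\text{whenever }|x-x'|\le N^{-1/2}.
\end{equation}
Consequently, for fixed $C$ and every $y\in\T$,
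\begin{equation}\label{eq:onepoint}
\int_\T\one\big[|NF(x)(y-x)|\le C\big]\,F(x)\,dx\le\frac{3C}N .
\end{equation}
Thus deleting one term from the sum in $\Phi_m$ changes $\Phi_m$ by $O_g(1/N)$.

\subsection{Separation of Scales}

Put
\[
b=\frac LN,\qquad K=L^{3+4/\kappa},\qquad W=(\log m)^3 .
\]
Consider the intervals $I_j=[\,t_{j+1}+\log(KL^3),\,t_j\,]$, where $t_j=t_0-jW$. They cover all but a proportion $O(1/\log m)$ of the line. By averaging over $t_0$, we can arrange that the classes
\[
\cA_j=\{\gamma\in\cG_m:d(\gamma)\in I_j\}
\]
contain all but $o(N)$ elements of $\cG_m$. Keep the intervals that meet $[\kappa\log N,(1-\kappa)\log N]$ and index them by $j=1,\dots,J$, so that $J\ll m$. With $p_j=\#\cA_j/N$, condition (C) gives
\begin{equation}\label{eq:pj}
\sum_jp_j^2\le\max_jp_j\le q .
\end{equation}

Let $\cA_j^*$ consist of the $\gamma\in\cA_j$ with $|z(\xi_\gamma)|\ge1/L$, and let $\nu=N^{-1}\sum_j\#(\cA_j\setminus\cA_j^*)$. Then
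\begin{equation}\label{eq:nu}
\E\nu\le L^{-2}.
\end{equation}
Let $B=B(o,R+2)$. By (A), \eqref{eq:shadow} and \eqref{eq:grad},
\begin{equation}\label{eq:speed}
e^{-d(\gamma)}\ll|\nabla\Theta(\gamma w)|\ll Le^{-d(\gamma)}\qquad(\gamma\in\cA_j^*,\ w\in B).
\end{equation}
At these points $Q\ll L$ in Lemma \ref{lem:move}.

We now choose the base point in stages, independently of $c$. Let $w_0$ be uniform in $B(o,R+1)$, and put
\[
w_j=\exp_{w_{j-1}}(\eps_jU_j),\qquad \eps_j=\frac{Ke^{t_j}}N\le N^{-\kappa/2}.
\]
Here $U_j$ is uniform in the unit ball of the tangent space, given the earlier choices. The transition density depends only on distance, so each step preserves hyperbolic volume. Also $\sum_j\eps_j<1$. Therefore every $w_j$ has bounded density supported in $B$, and the density of $w_J$ equals $1/\vol B(o,R+1)$ on $B(o,R)$.

Write $\E_j$ and $\PP_j$ for conditioning on $c,w_0,\dots,w_{j-1}$. For $\gamma\in\cA_j^*$, let $\nabla_\gamma$ be the gradient of $w\mapsto\Theta(\gamma w)$ at $w_{j-1}$, and set
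\[
x_\gamma=\Theta(\gamma w_{j-1}),\qquad
y_\gamma=x_\gamma+\eps_j\langle\nabla_\gamma,U_j\rangle,\qquad
\sigma_\gamma=\eps_j|\nabla_\gamma| .
\]
By \eqref{eq:speed}, $K/N\ll\sigma_\gamma\le N^{-1+o(1)}$. Under $\PP_j$, the variable $(y_\gamma-x_\gamma)/\sigma_\gamma$ has density $\chi(t)$ proportional to $(1-t^2)_+^{(n-1)/2}$. This density is Lipschitz, even, and decreasing in $|t|$.

By \eqref{eq:linear}, $|\Theta(\gamma w_j)-y_\gamma|\ll\sigma_\gamma\eps_jL\ll N^{-1-\kappa/3}$. By \eqref{eq:speed}, all later steps together move this longitude by $O(\eps_{j+1}Le^{-d(\gamma)})$. Since $e^{d(\gamma)}\ge KL^3e^{t_{j+1}}$, we conclude that
\begin{equation}\label{eq:frozen}
|\Theta(\gamma w_i)-y_\gamma|\ll\frac1{NL^2}\qquad(\gamma\in\cA_j^*,\ j\le i\le J).
\end{equation}

\subsection{Moments of a Single Class}

Define
\[
\mu_j^w=\frac1N\sum_{\gamma\in\cA_j}\delta_{\Theta(\gamma w)},\qquad
F_j=\mu_j^o*\phi_{1/L},\qquad
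\mathcal R=\sum_j\E_j\|\mu_j^{w_j}*\phi_b-F_j\|_2^2 .
\]
Note that $\sum_jF_j\le F$.

\begin{lemma}\label{lem:density}
We have $\E\mathcal R\ll L^{-\kappa/2}$ and $\displaystyle\sum_j\int_\T\frac{F_j^2}F\ll q+\nu$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:variance} with $r=1/L$ and $w_j$ fixed. Then integrate over $w_j$ and use (B). This gives
\[
\sum_j\E\|\mu_j^{w_j}*(\phi_b-\phi_{1/L})\|_2^2\ll L^{-1}+L^{-\kappa/2}.
\]
Next, since $\|\phi_{1/L}'\|_\infty\ll L^2$,
\[
\sum_j\|(\mu_j^{w_j}-\mu_j^o)*\phi_{1/L}\|_2^2\ll\frac{L^4}N\sum_j\sum_{\gamma\in\cA_j}|\Theta(\gamma w_j)-\Theta(\gamma o)|.
\]
By Lemma \ref{lem:pair}, \eqref{eq:shadow} and (A), the right side has mean $O(L^4N^{-\kappa})$. This proves the first bound.

The second sum is at most $\int\max_jF_j$. Elements outside the sets $\cA_j^*$ contribute at most $\nu$ to this integral. For the remaining elements of a cell $P$, the points $\Theta(\gamma o)$ lie in one arc of length $O(1/L)$. So their contribution is $O(N^{-1}\max_j\#(P\cap\cA_j))$. Now sum over $P$ and use (C).
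\end{proof}

Put $\psi_\gamma(x)=\psi\big(NF(x)(y_\gamma-x)\big)$.

\begin{lemma}\label{lem:first}
$\displaystyle\sum_j\int_\T\Big|F\sum_{\gamma\in\cA_j^*}\E_j\psi_\gamma-aF_j\Big|\,dx\ll\frac1L+\nu+(m\mathcal R)^{1/2}$.
\end{lemma}

\begin{proof}
Let $f_j$ be $1/N$ times the sum of the $\PP_j$-densities of the $y_\gamma$, $\gamma\in\cA_j^*$. Since $\chi$ is Lipschitz and $\sigma_\gamma\gg K/N$,
\[
\int_\T\sup_{|y|\le3b}|f_j(x+y)-f_j(x)|\,dx\ll\frac{p_jL}K\le\frac{p_j}L .
\]
A change of variables gives
\[
F(x)\sum_{\gamma\in\cA_j^*}\E_j\psi_\gamma(x)=\int_\R f_j\Big(x+\frac t{NF(x)}\Big)\psi(t)\,dt .
\]
The shifts here are $O(m/N)=o(b)$. So this function is within $O(p_j/L)$ of $af_j*\phi_b$ in $L^1$. By \eqref{eq:frozen},
\[
\|f_j*\phi_b-\E_j(\mu_j^{w_j}*\phi_b)\|_1\ll\frac{p_j}L+\frac{\#(\cA_j\setminus\cA_j^*)}N .
\]
Finally, Cauchy--Schwarz gives $\sum_j\|\E_j(\mu_j^{w_j}*\phi_b)-F_j\|_1\ll(J\mathcal R)^{1/2}$.
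\end{proof}

\begin{lemma}\label{lem:second}
There is a random variable $\mathcal T\ge0$ with $\E\mathcal T\ll1/L$ such that
\[
\sum_j\sum_{\gamma\ne\gamma'\in\cA_j^*}\int_\T\E_j(\psi_\gamma\psi_{\gamma'})\,F\,dx\ll q+\nu+m\mathcal R+\mathcal T .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:slow} and \eqref{eq:onepoint}, the term of $(\gamma,\gamma')$ is
\[
\ll\frac1N\,\PP_j(|Y|\le\eta),\qquad Y=y_\gamma-y_{\gamma'},\quad\eta=\frac C{NF(x_\gamma)}\le b .
\]
Under $\PP_j$ the variable $Y$ is distributed as $x_\gamma-x_{\gamma'}+\sigma U$, where $U$ has density $\chi$ and $\sigma=\eps_j|\nabla_\gamma-\nabla_{\gamma'}|$.

\emph{Case 1: $\sigma\ge2b$.} Given $y$, consider the interval of length $b$ that starts at $y$ and points towards $x_\gamma-x_{\gamma'}$. On this interval the density of $Y$ is at least $\chi(1/2)/\chi(0)$ times its value at $y$. Hence
\[
\PP_j(|Y|\le\eta)\ll\frac\eta b\,\PP_j(|Y|\le2b)\le\frac\eta b\,\PP_j\big(|\Theta(\gamma w_j)-\Theta(\gamma'w_j)|\le3b\big).
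\]
Now $\phi*\phi\gg1$ on $[-3,3]$. Using \eqref{eq:slow}, the pairs of Case 1 therefore contribute
\[
\ll\sum_j\E_j\int_\T\frac{(\mu_j^{w_j}*\phi_b)^2}F\le2\sum_j\int_\T\frac{F_j^2}F+2m\mathcal R .
\]
By Lemma \ref{lem:density} this is acceptable.

\emph{Case 2: $\sigma<2b$.} Such a pair contributes nothing unless $|x_\gamma-x_{\gamma'}|\le3b$. Let $N\mathcal T$ be the number of pairs, summed over $j$, that satisfy both inequalities. Put $\mathcal T=0$ for $c\notin\mathcal C$.

For these pairs $|\sigma_\gamma-\sigma_{\gamma'}|<2b$, so $\sigma_\gamma/\sigma_{\gamma'}=1+O(L/K)$. By \eqref{eq:grad},
\[
|z(\gamma'w_{j-1})|/|z(\gamma w_{j-1})|=1+O(L/K).
\]
Fix $w_{j-1}$ and a pair in $\cA_j$, and put $\Delta=\Delta_{w_{j-1}}(\gamma,\gamma')$. In the notation of Lemma \ref{lem:pair}, the conditions just found force $|\vartheta|\le3b$. They also confine $v$ to an interval of length $O(L/K)$ that does not depend on $c$. The probability over $c$ is therefore
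\[
\ll b\min\big(N,\ \Delta^{-1},\ LK^{-1}\Delta^{-2}\big).
\]
For $\Delta\le L^{-2/\kappa}$ this is at most $bL^{-2}\min(N,\Delta^{-1})^{1+\kappa}$. For $\Delta>L^{-2/\kappa}$ it is at most $bL^{-2}$, by the choice of $K$. Integrating over $w_{j-1}$ and using (B), we get $\E\mathcal T\ll NbL^{-2}=1/L$.
\end{proof}

\subsection{The Martingale}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Put
\[
Z_j=\prod_{\gamma\in\cA_j^*}(1-\psi_\gamma),\qquad e_j=\exp(-aF_j/F),\qquad
M_j=\int_\T Z_1\cdots Z_j\,e_{j+1}\cdots e_J\,F\,dx .
\]
The nonnegative function $F-\sum_jF_j$ has integral at most $\theta+o(1)$. Hence
\[
M_0=e^{-a}+O_g(\theta)+o(1).
\]
Since $F\ll L$, \eqref{eq:frozen} shows that replacing $\Theta(\gamma w_J)$ by $y_\gamma$ changes the argument of $g$ by $O(1/L)$. With \eqref{eq:onepoint} this gives
\[
\Phi_m(w_J,c)=M_J+O_g(\theta+\nu)+o(1).
\]

We have $M_j-M_{j-1}=\int H_j(Z_j-e_j)F\,dx$, where $0\le H_j\le1$ and $H_j$ is determined by $c,w_0,\dots,w_{j-1}$. Also $|Z_j-e_j|\le\sum_\gamma\psi_\gamma+aF_j/F$. So $|M_j-M_{j-1}|\ll p_j$ by \eqref{eq:onepoint}. Azuma's inequality and \eqref{eq:pj} now give, for each $\eps>0$,
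\begin{equation}\label{eq:azuma}
\PP\Big(\Big|\sum_j(M_j-\E_jM_j)\Big|>\eps\Big)\le2\exp\Big(-\frac{\eps^2}{Cq}\Big).
\end{equation}
By (C), this is summable in $m$.

It remains to bound the drift. We use the elementary inequalities
\[
\Big|Z_j-1+\sum_{\gamma\in\cA_j^*}\psi_\gamma\Big|\le\sum_{\gamma\ne\gamma'\in\cA_j^*}\psi_\gamma\psi_{\gamma'},
\qquad
\Big|e_j-1+\frac{aF_j}F\Big|\le\frac{a^2F_j^2}{F^2}.
\]
Together with Lemmas \ref{lem:density}, \ref{lem:first} and \ref{lem:second}, they yield
\[
\sum_j|\E_jM_j-M_{j-1}|\ll\frac1L+q+\nu+(m\mathcal R)^{1/2}+m\mathcal R+\mathcal T .
\]
The means of $\nu$, $\mathcal R$ and $\mathcal T$ decay faster than any power of $m$. By Markov's inequality, the probability that the drift exceeds $\eps$ is summable in $m$.

The density of $w_J$ on $B(o,R)$ is a positive constant independent of $m$. Hence the sets
\[
\{(w,c)\in B(o,R)\times\mathcal C:\ |\Phi_m(w,c)-e^{-a}|>C_g\theta+3\eps\}
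\]
have summable measures. Apply the Borel--Cantelli lemma. Then let $\eps\to0$, and exhaust almost all $(w,c)$ by countably many choices of $R$ and $\mathcal C$.
\end{proof}

\section{Projection Statistics for Word Balls}

We return to $\Gamma$. The first step is to show that two distinct elements rarely give nearly the same direction.

\begin{lemma}\label{lem:separation}
Let $B$ be a ball centred at $o$. There is $d_0$ such that, for distinct $\gamma,\gamma'\in\Gamma$ with $d_0\le d(\gamma)\le d(\gamma')$ and all $\tau>0$,
\[
\vol\{w\in B:\Delta_w(\gamma,\gamma')\le\tau e^{-d(\gamma)}\}\ll\tau^{1/2}.
\]
\end{lemma}

\begin{proof}
We claim that $\sup_{w\in B}\Delta_w\gg e^{-d(\gamma)}$ once $d_0$ is large. If not, there is a sequence of pairs with $d(\gamma)\to\infty$ and $e^{d(\gamma)}\sup_B\Delta_w\to0$. We may assume that $p=\gamma^{-1}o$ converges to a boundary point $p_\infty$. For $v,v'\in\HH^n$, \eqref{eq:cos} gives
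\[
\cosh d(v,v')-\cosh\big(d(p,v)-d(p,v')\big)\asymp_{v,v'}e^{2d(\gamma)}|\xi(\gamma v)-\xi(\gamma v')|^2 .
\]
The left side converges. Its limit is zero exactly when $v$ and $v'$ lie on one geodesic ending at $p_\infty$.

Choose $v,v'\in B$ that do not lie on such a geodesic. Then $|\xi(\gamma v)-\xi(\gamma v')|\gg e^{-d(\gamma)}$, and hence also $|\xi(\gamma'v)-\xi(\gamma'v')|\gg e^{-d(\gamma)}$. By \eqref{eq:shadow}, $d(\gamma')=d(\gamma)+O(1)$. By \eqref{eq:cos}, $d(\gamma o,\gamma'o)=O(1)$. As $\Gamma$ is discrete, we may assume that $\beta=\gamma^{-1}\gamma'\ne e$ is constant.

Now take $(v,v')=(w,\beta w)$ with $w\in B$. It follows that $w$ and $\beta w$ lie on one geodesic ending at $p_\infty$. In an upper half-space with $p_\infty=\infty$, this says that $\beta$ preserves the horizontal coordinate on $B$. By analyticity it does so everywhere. Thus $\beta$ fixes the boundary pointwise, a contradiction. This proves the claim.

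If $|\xi_\gamma-\xi_{\gamma'}|\ge1$, then $\Delta_w\ge1/2$ on $B$ and the lemma is trivial. Otherwise, on $B$,
\[
\Delta_w\asymp e^{-d(\gamma)-d(\gamma')}\,|\underline{\gamma w}\wedge\underline{\gamma'w}| .
\]
By the claim, some coordinate of this wedge product is a quadratic form in $w\in\R^{n+1}$ whose absolute value has supremum $\gg e^{d(\gamma')}$ on $B$. By the Remez inequality \cite{BG}, a quadratic polynomial on a fixed Euclidean ball is at most $\tau$ times its supremum, in absolute value, only on a set of measure $O(\tau^{1/2})$. Apply this on a ball containing $\{tw:1\le t\le2,\ w\in B\}$ and use homogeneity.
\end{proof}

\begin{proof}[Proof of the convergence in Theorem \ref{thm:main}]
Since $0<\lambda<h$, we can choose $\eps,\kappa>0$ so small that
\begin{equation}\label{eq:choice}
\kappa h+4n\eps<\min\Big(\lambda,\ \frac{h-\lambda-\eps}2\Big).
\end{equation}
Fix a shortest word for each $\gamma$, and let $\gamma_k$ be its prefix of length $k$. For a large fixed $k_0$, let $\cG_m$ consist of the $\gamma$ with $m-k_0\le|\gamma|\le m$ and
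\[
|d(\gamma_k)-\lambda k|\le\eps k\qquad(k_0\le k\le|\gamma|).
\]
Each prefix of length $k$ has $O(e^{h(m-k)})$ continuations in $\cB_m$. So \eqref{eq:LD} gives $\#\cG_m\ge(1-\theta)N$, where $\theta\to0$ as $k_0\to\infty$. We check the conditions of Theorem \ref{thm:criterion}, letting constants depend on $k_0$.

\textbf{Step 1: Condition (A).} This follows from the definition of $\cG_m$ and \eqref{eq:choice}.

\textbf{Step 2: Condition (B).} Consecutive points $\gamma_ko$ are a bounded distance apart. Summing \eqref{eq:shadow}, we find for $\gamma\in\cG_m$ that
\begin{equation}\label{eq:prefix}
|\xi_\gamma-\xi_{\gamma_k}|\ll e^{-(\lambda-\eps)k}\qquad(k_0\le k\le|\gamma|).
\end{equation}
Let $k_0\le k\le m-k_0$, and suppose $\gamma,\gamma'\in\cG_m$ satisfy $|\xi_\gamma-\xi_{\gamma'}|\le Ce^{-(\lambda-\eps)k}$. Then \eqref{eq:cos} and \eqref{eq:prefix} give $d(\gamma_ko,\gamma_k'o)\le4\eps k+O_C(1)$. By discreteness and a volume comparison, $\#\{\beta\in\Gamma:d(\beta)\le t\}\ll e^{nt}$. Hence, for each $\gamma\in\cG_m$,
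\begin{equation}\label{eq:frostman}
\#\{\gamma'\in\cG_m:|\xi_\gamma-\xi_{\gamma'}|\le Ce^{-(\lambda-\eps)k}\}\ll_CNe^{(4n\eps-h)k}.
\end{equation}

Fix $B$. Call a pair \emph{close} if $|\xi_\gamma-\xi_{\gamma'}|\le C_1e^{-(\lambda-\eps)m}$, where $C_1$ is a large constant. For all other pairs, \eqref{eq:shadow} gives $\Delta_w\ge\frac12|\xi_\gamma-\xi_{\gamma'}|$ on $B$. By \eqref{eq:frostman} and \eqref{eq:choice}, they contribute to the sum in (B)
\[
\ll N^2\sum_{k\ge0}e^{((1+\kappa)\lambda+4n\eps-h)k}\ll N^2 .
\]
By \eqref{eq:frostman} with $k=m-k_0$, there are $O(Ne^{4n\eps m})$ close pairs. For each of them, Lemma \ref{lem:separation} gives
\[
\int_B\min(N,\Delta_w^{-1})^{1+\kappa}\,dw\ll\int_0^Ny^\kappa\Big(\frac{e^{(\lambda+\eps)m}}y\Big)^{1/2}dy
\ll N^{1+\kappa}e^{-(h-\lambda-\eps)m/2}.
\]
By \eqref{eq:choice}, their total contribution is also $O(N^2)$.

\textbf{Step 3: Condition (C).} Let $k=\lceil3\log L/(\lambda-\eps)\rceil$, and partition $\cG_m$ according to the prefix $\gamma_k$. There are $O(e^{hk})$ cells, and by \eqref{eq:prefix} they have the required diameter.

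In a given cell write $\gamma=\gamma_k\beta$. Then $m-k-k_0\le|\beta|\le m-k$ and $d(\gamma)=d(\beta)+O(k)$. So the condition $d(\gamma)\in I$ confines $d(\beta)$ to an interval of length $O((\log m)^3)$. By \eqref{eq:BE}, this leaves $O(m^{-1/4}e^{h(m-k)})$ choices of $\beta$. Hence $q\ll m^{-1/4}$.

Theorem \ref{thm:criterion} now applies. Letting $k_0\to\infty$, we get $\Phi_m(w,c)\to e^{-a}$ for almost every $(w,c)$. Apply this to a countable family of $g$ that is dense in each space of nonnegative continuous functions supported in $[-j,j]$, $j\in\mathbb N$. By \eqref{eq:onepoint}, the convergence extends to all continuous, compactly supported $g\ge0$. Convergence of Laplace functionals is convergence in distribution.
\end{proof}

\section{Applications to Gap Statistics}

\subsection{Poisson Spacings}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Fix $(w,c)$ for which $\Xi_m$ converges. Lift the longitudes to $\R$ and apply the map $x\mapsto N\int_0^xF$. This gives a periodic multiset with $N$ points in each period of length $N(1+1/m)$. A uniformly random translate of it is a stationary point process $\widetilde\Xi_m$, whose intensity tends to one. By \eqref{eq:slow}, $\widetilde\Xi_m$ has the same Poisson limit as $\Xi_m$.

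The number of points of $\widetilde\Xi_m$ in a bounded interval converges in law, and its mean converges to the mean of the limit. It is therefore uniformly integrable, and so the Palm distributions converge. The Palm distribution of $\widetilde\Xi_m$ is the view from a uniformly chosen point. That of the Poisson process has independent exponential gaps. Hence any $k$ consecutive rescaled gaps are asymptotically independent exponential variables of mean one. By \eqref{eq:slow}, they are the original gaps multiplied by a common factor, up to $1+o(1)$. This proves the uniform distribution of \eqref{eq:spacings}.
\end{proof}

\subsection{Below the Threshold}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Choose $\eps>0$ with $\alpha:=h/(\lambda-\eps)\in(0,1)$, and let $\theta>0$. Let $w$ be uniform in a ball $B$ centred at $o$, and let $c$ be Gaussian. Write $\gamma^{(k)}$ for the suffix of length $k$ of the chosen word for $\gamma$. By \eqref{eq:LD}, all but $\theta N$ elements $\gamma\in\cB_m$ satisfy
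\[
m-|\gamma|\ll_\theta1,\qquad d(\gamma^{(k)})\ge(\lambda-\eps)k-O_\theta(1)\quad(0\le k\le|\gamma|).
\]
For such a $\gamma$ and $u\ge0$, put
\[
\mathcal N_\gamma(u)=\#\{\gamma'\in\cB_m:|\Theta(\gamma'w)-\Theta(\gamma w)|\le e^{u-d(\gamma)}\}.
\]
We claim that, uniformly in large $m$,
\begin{equation}\label{eq:few}
\E\,\mathcal N_\gamma(u)\ll_\theta e^{\alpha u}.
\end{equation}

Given $\gamma'$, choose $k$ so that the prefix $\gamma_{|\gamma|-k}$ lies within bounded distance of a centre of the triangle $(e,\gamma,\gamma')$ in the Cayley graph. Each $k$ arises from $O_\theta(e^{hk})$ elements of $\cB_m$. The orbit map is a quasi-isometric embedding, so it preserves centres of triangles up to bounded error. Thus the Gromov product of $\gamma o$ and $\gamma'o$ at $o$ is
\[
t=d(\gamma)-d(\gamma^{(k)})+O(1).
\]
With $y_k=e^{u-(\lambda-\eps)k}$, we have $e^{u-d(\gamma)}\ll_\theta y_ke^{-t}$. There are three cases.

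Suppose both $\gamma o$ and $\gamma'o$ are farther than a large constant from the centre. Then \eqref{eq:cos} gives $\Delta_w\gg e^{-t}$ on $B$. By Lemma \ref{lem:pair}, $\gamma'$ is counted with probability $O_\theta(y_k)$.

Suppose $\gamma o$ is near the centre. Then $k$ is bounded, and there are $O_\theta(1)$ such $\gamma'$.

Suppose $\gamma'o$ is near the centre. There are $O(1)$ such $\gamma'$ for each $k$, and $\min(d(\gamma),d(\gamma'))=t+O(1)$. Set aside the $O(1)$ elements with $d(\gamma')<d_0$. For the others, apply Lemma \ref{lem:separation} with $\tau=y_k^{2/3}$ and then Lemma \ref{lem:pair}. The probability of being counted is $O_\theta(y_k^{1/3})$.

Altogether,
\[
\E\,\mathcal N_\gamma(u)\ll_\theta\sum_{k\ge0}\Big(e^{hk}\min(1,y_k)+\min(1,y_k^{1/3})\Big)\ll e^{\alpha u},
\]
which is \eqref{eq:few}.

Let $D_M(\gamma)$ be the distance from $\Theta(\gamma w)$ to its $M$-th nearest neighbour. Deleting the last letter of $\gamma$ gives another element of $\cB_m$. So $\E D_1(\gamma)\le Ce^{-d(\gamma)}$, by \eqref{eq:shadow} and Lemma \ref{lem:pair}. Use Markov's inequality for $D_1$, and \eqref{eq:few} with $e^u=10CM/\theta$. We obtain
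\[
\frac1N\sum_{\gamma\in\cB_m}\PP\big(D_M(\gamma)<10MD_1(\gamma)\big)\le2\theta+O_\theta(M^{\alpha-1}).
\]

On the other hand, suppose $(w,c)$ gives Poisson spacings. The distance $D_M$ is at most the sum of the $M$ gaps on the right, and $D_1$ is the smaller of the two adjacent gaps. By the law of large numbers for exponential variables, for every large fixed $M$ the proportion of $\gamma$ with $D_M<10MD_1$ eventually exceeds $1/2$. By Fatou's lemma, such $(w,c)$ have probability at most $4\theta+O_\theta(M^{\alpha-1})$. Let $M\to\infty$ and then $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
For fixed $k$, all but $o(N)$ of the sums $s_{i+1}+\dots+s_{i+k}$ are at most $N^{-1/2}$. So a diffeomorphism of the circle does not affect whether the spacings are Poisson. We may therefore replace $\Theta$ by the longitude about the axis $\{z=0\}$, and apply Theorems \ref{thm:main} and \ref{thm:converse}. The displayed formula is the case $k=2$.
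\end{proof}

\end{document}
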